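\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\title[A Jarn\'ik-type law for improvements to Dirichlet's Theorem]{A Jarn\'ik-type Law for improvements\\ to Dirichlet's Theorem}
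\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the real $m\times n$ matrices $Y$ for which the system $\|Y\vq-\vp\|^m<\psi(t)$, $\|\vq\|^n<t$ has no nontrivial integer solution for an unbounded set of $t$. We find an explicit integral which decides whether this set has zero or full Hausdorff $f$-measure. For vectors and linear forms the test applies in the whole range of dimensions when $t\psi(t)$ is non-decreasing, and we determine the exact threshold above which this monotonicity can be dropped. For arbitrary $m,n$ it applies to every non-increasing $\psi$ in all dimensions close to $mn$, Lebesgue measure included.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{intro}

\noindent Fix positive integers $m,n$, put $d=m+n$, and let $M_{m,n}$ be the space of real $m\times n$ matrices. All norms below are supremum norms. This paper is about the extent to which the following classical statement can be improved.

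\begin{thm}[Dirichlet's Theorem]
Given $Y\in M_{m,n}$ and $t>1$, one can find $\vp\in\Z^m$ and $\vq\in\Z^n\ssm\{0\}$ with $\|Y\vq-\vp\|^m\le 1/t$ and $\|\vq\|^n<t$.
\end{thm}

Let $\psi:[t_0,\infty)\to(0,\infty)$ be non-increasing. Say that $Y$ {\sl fails at $t$} if the system
\[
\|Y\vq-\vp\|^m<\psi(t),\qquad \|\vq\|^n<t
\]
has no integer solution with $\vq\neq0$. Following Kleinbock and Wadleigh \cite{KW}, call $Y$ {\sl $\psi$-Dirichlet}, and write $Y\in D(\psi)$, if it fails only at a bounded set of $t$. The size of the proposed improvement is measured by
\[
F(t):=\min\big\{\tfrac13,\ \max\{0,\,1-t\psi(t)\}\big\},
\]
where the cutoff $\frac13$ is only a convenience. Davenport and Schmidt \cite{DS} began the subject with the case of constant $F$. With the notation $\lambda:=d(d-1)/2$ and $\varkappa:=\lambda+d-2$, the Lebesgue theory now reads as follows.

\begin{thm}\label{lebesgue}
Let $\psi$ be continuous, with $t\psi(t)$ non-decreasing and less than $1$. Then $D(\psi)^c$ has zero (resp.\ full) Lebesgue measure if $\sum_k k^{-1}F(k)^{\varkappa}\log^{\lambda}\big(1/F(k)\big)$ converges (resp.\ diverges).
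\end{thm}

\noindent For $m=n=1$ this is the main theorem of \cite{KW}. Kleinbock, Str\"ombergsson and Yu \cite{KSY} proved it for all $m,n$ under an extra hypothesis in the divergence case. Str\"ombergsson and Yu \cite{SY} removed that hypothesis, and relaxed the monotonicity of $t\psi(t)$ to the condition that $F(t')\ll F(t)$ for $t\le t'\le 2t$.

Theorem \ref{lebesgue} is an analogue of Khintchine's Theorem, which Jarn\'ik refined to Hausdorff measures $\cH^f$. For $m=n=1$ and non-decreasing $t\psi(t)$, the corresponding refinement is due to Hussain, Kleinbock, Wadleigh and Wang \cite{HKWW} and, for more general $f$, to Bos, Hussain and Simmons \cite{BHS}. Both papers use continued fractions. In higher dimensions we know of such laws only for the inhomogeneous problem \cite{KK,BS}. So two questions present themselves:

\begin{que}\label{q1}
Which condition on $\psi$ and $f$ determines $\cH^f\big(D(\psi)^c\big)$ when $mn>1$?
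\end{que}

\begin{que}\label{q2}
How much does the answer depend on the monotonicity of $t\psi(t)$?
\end{que}

A {\sl dimension function} is a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. Call it {\sl regular} if for each $\sigma\in\R$ the function $x^{-\sigma}f(x)$ is monotone near $0$, and
\[
h(x):=x^{-mn}f(x)
\]
is non-increasing near $0$. The first condition holds for all the usual functions built from powers, logarithms and exponentials. A regular $f$ has an {\sl index}
\[
s:=\lim_{x\to0}\frac{\log f(x)}{\log x}\in[0,mn].
\]
Near $0$ the function $x^{-\sigma}f(x)$ is non-decreasing if $\sigma<s$ and non-increasing if $\sigma>s$. Let $N$ be the least positive integer for which $x^{-N}f(x)$ is non-increasing near $0$; then $x^{1-N}f(x)$ is non-decreasing there. For $t\ge3$ and $0<r\le\frac13$ put
\[
\chi=\tfrac1m+\tfrac1n,\qquad \rho=rt^{-\chi},\qquad L=\log\min\{1/r,\,t\},
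\]
\[
\Theta_l=\big(r+t^{-1/l}\big)^{l-1}\big(rL+t^{-1/l}\big)^{l(l-1)/2},\qquad
\Phi=L^{N-1}\int_1^{e^L}\frac{f(a\rho)}{a^{N+1}}\,da ,
\]
and finally
\[
S(t,r):=t^{d}\,\Theta_m\Theta_n\Phi,\qquad S(t,0):=0 .
\]

\begin{thm}\label{main}
There is $\ve_0=\ve_0(m,n)>0$ with the following property. Let $\psi$ be non-increasing, let $f$ be regular of index $s$, and assume one of the following:
\begin{itemize}
\item[(a)] $\min(m,n)=1$ and $t\psi(t)$ is non-decreasing;
\item[(b)] $\min(m,n)=1$ and $s>s_*:=\dfrac{d^2-d+2}{2d+2}$;
\item[(c)] $s>mn-\ve_0$.
\end{itemize}
If
\begin{equation}\label{test}
\int^\infty S\big(t,F(t)\big)\,\frac{dt}{t}<\infty\qquad(\text{resp.}=\infty),
\end{equation}
then $\cH^f\big(I\ssm D(\psi)\big)=0$ (resp.\ $=\cH^f(I)$) for every open set $I\subset M_{m,n}$.
\end{thm}

\noindent Thus Question \ref{q1} is settled for vectors and linear forms, at every index, under the monotonicity hypothesis of \cite{KW}. Here are some special cases.

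\begin{itemize}
\item If $f(x)=x^s$, then $\Phi\asymp\rho^sL^{\lfloor s\rfloor}$. So the test gains a logarithm each time $s$ reaches an integer. The logarithm which is present in \cite{KW} and absent from \cite{HKWW} is the first instance of this.

\smallskip
\item If $f(x)=x^{mn}$, then \eqref{test} converges together with $\int^\infty F^\varkappa\log^\lambda(1/F)\,dt/t$. Hence case (c) contains Theorem \ref{lebesgue}, with no condition on $t\psi(t)$.

\smallskip
\item Let $m=1$ and $F(t)=t^{-\tau}(\log t)^{-b}$ with $\tau>0$, and put $\alpha=(n^2+n-2)/2$. The critical exponent is
\[
s=\frac{n+1-\alpha\min\{\tau,1/n\}}{1+\tau+1/n}.
\]
If $\tau<1/n$, then $\cH^s\big(D(\psi)^c\big)$ is infinite when $b(s+\alpha)\le 1+\lfloor s\rfloor+\binom n2$, and zero otherwise. If $\tau>1/n$, the dividing condition is $bs\le1+\lfloor s\rfloor$.
\end{itemize}

As for Question \ref{q2}, the threshold $s_*$ in (b) cannot be lowered (Remark \ref{sharp1}). On the real line, where $s_*=2/3$, the remaining cases are governed by a series involving Euler's function $\varphi$.

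\begin{thm}\label{line}
Let $m=n=1$, let $\psi$ be non-increasing, and let $f$ be regular of index $s<1$. Then the conclusion of Theorem \ref{main} holds with the integral replaced by $\sum_q\varphi(q)f\big(F(q)/q^2\big)$.
\end{thm}

When $\min(m,n)\ge2$ our answer is partial. We do not compute $\ve_0$, and some restriction on $s$ is unavoidable, because the test \eqref{test} is false for square matrices and small $s$ (Remark \ref{sharp2}).

\smallskip
In \S\ref{lattices} we describe the lattices which almost tile space by cubes. This description is turned into covers in \S\ref{content}. Measures for the divergence case are built in \S\ref{cells} from effective equidistribution, and in \S\ref{forms} from a sieve and Kloosterman sums. Theorem \ref{main} is proved in \S\ref{proof}. The last section contains the proof of Theorem \ref{line} and discusses what remains open.

We modify $f$ away from $0$, making it a multiple of $x^s$ there, so that the finitely many monotonicity properties we use hold on $(0,\infty)$. Implied constants may depend on $m,n,f$ and on parameters which have been fixed. Lebesgue measure is denoted by $|\cdot|$, and the distance to the nearest integer by $\langle\cdot\rangle$.

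\section{Almost critical lattices}\label{lattices}

\noindent For a unimodular lattice $\Lambda\subset\R^d$ let $\sys\Lambda$ be the least norm of a nonzero vector. Put $\cK_r^+=\{\Lambda:\sys\Lambda\ge1-r\}$, and let $\cK_r^-$ consist of the duals of these lattices. By the theorem of Haj\'os \cite{Ha}, every lattice in $\cK_0^+$ becomes $u\Z^d$, with $u$ unipotent upper triangular, after a permutation of the coordinates. Write
\[
g_t=\begin{pmatrix}t^{1/m}\Id_m&0\\0&t^{-1/n}\Id_n\end{pmatrix},\quad
u_Y=\begin{pmatrix}\Id_m&Y\\0&\Id_n\end{pmatrix},\quad
v_Z=\begin{pmatrix}\Id_m&0\\Z&\Id_n\end{pmatrix},\quad \Lambda_Y=u_Y\Z^d .
\]
Then $g_tu_Y=u_{t^\chi Y}g_t$, and $g_\tau\cK_r^\pm\subset\cK^\pm_{O(r)}$ when $|\log\tau|\ll r$. We need the following form of Dani's correspondence (see \cite{Da} and \cite[\S4]{KW}).

\begin{lem}\label{dani}
{\rm(i)} If $0<dr\le F(t)$ and $g_{t'}\Lambda_Y\in\cK_r^+$ for $t'=t(1-r)^{-n}$, then $Y$ fails at $t$.

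{\rm(ii)} If $Y\notin D(\psi)$, then $F(t)>0$ and $g_t\Lambda_Y\in\cK^+_{3F(t)}$ for an unbounded set of $t$.
\end{lem}

\begin{proof}
In (i) we have $t\psi(t)\le(1-r)^d$, so a solution at $t$ would give a nonzero vector of $g_{t'}\Lambda_Y$ of norm less than $1-r$. For (ii), let $Y$ fail at $t>1$. Then $t\psi(t)\le1$ and $\sys(g_t\Lambda_Y)\ge t\psi(t)\ge1-3F(t)$. If $F(t)=0$, then by Haj\'os's theorem $g_t\Lambda_Y$ contains a standard basis vector $e_j$. As $t>1$, we must have $j>m$. Then $Y\vq\in\Z^m$ for some integer $\vq\ne0$, and so $Y\in D(\psi)$.
\end{proof}

After the two blocks of coordinates are exchanged, the dual of $g_t\Lambda_Y$ is the lattice $g_t\Lambda_{-Y^{\top}}$ formed with $(n,m)$ in place of $(m,n)$. We will treat $\cK_r^+$ and $\cK^-_r$ together, and this reduces the case $n=1$ to the case $m=1$.

Call $g\in\SL_d(\R)$ {\sl $r$-triangular} if its entries are $O(1)$, its diagonal entries are $1+O(r)$, and
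\[
g_{i_1i_2}g_{i_2i_3}\cdots g_{i_ki_1}=O(r)\quad\text{for all distinct }i_1,\dots,i_k,\ k\ge2 .
\]
The constants here depend only on $d$. Give the arrow $i\to j$ the weight $\min\{1,|g_{ij}|\}$, and for $i\ne j$ let $\pi_{ij}$ be the largest product of weights along a path from $i$ to $j$. Then $\pi_{ij}\pi_{jl}\le\pi_{il}$ for distinct $i,j,l$. Since every closed walk contains a cycle, we also have $\pi_{ij}\pi_{ji}\ll r$. We use the coordinates
\begin{equation}\label{coord}
g=u_W\diag(P,Q)\,v_Z,\qquad X:=\begin{pmatrix}P-\Id_m&W\\Z&Q-\Id_n\end{pmatrix}.
\end{equation}

\begin{lem}\label{closure}
Let $r$ be small and let $g$ be $r$-triangular. Then so is $(g^{-1})^\top$. Moreover $g$ has the form \eqref{coord} with $X_{ii}=O(r)$ and $X_{ij}=O(\pi_{ij})$ for $i\neq j$.
\end{lem}

\begin{proof}
The class of matrices obeying the bounds claimed for $X$ is closed under sums and products. Every principal submatrix $g'$ of $g$ has determinant $1+O(r)$, and Cramer's rule shows that $g'^{-1}-\Id$ obeys the same bounds. It remains to note that for $g=\left(\begin{smallmatrix}A&B\\C&Q\end{smallmatrix}\right)$ one has $W=BQ^{-1}$, $Z=Q^{-1}C$ and $P=A-WC$.
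\end{proof}

Our aim is to show that lattices in $\cK_r^\pm$ have $r$-triangular bases. Bounds for cycles of length two appear in \cite{KSY}, and another quantitative form of Haj\'os's theorem has recently been given by Frijio \cite{Fr}. We need cycles of every length, and give a direct proof.

Let $u$ be unipotent upper triangular with off-diagonal entries in $[0,1)$. Write $l\preceq j$ if $l=j$ or there is a chain $l=l_0<\dots<l_k=j$ with all $u_{l_{i-1}l_i}\ne0$. The space $V_j$ spanned by the $e_l$ with $l\preceq j$ is also spanned by the $ue_l$ with $l\preceq j$.

\begin{lem}\label{face}
The set $\mathcal F_j$ of $v\in u\Z^d\cap V_j$ with $v_j=1$ and $|v_l|<1$ for $l\ne j$ spans $V_j$.
\end{lem}

\begin{proof}
Clearly $ue_j\in\mathcal F_j$. Suppose that $l\prec j$ and that some $v\in\mathcal F_j$ has $v_l\ne0$. Subtract $\operatorname{sgn}(v_l)ue_l$ from $v$, and then bring the earlier coordinates back into $(-1,1)$ one at a time. This gives $v'\in\mathcal F_j$ with
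\begin{equation}\label{diff}
v-v'\in\pm ue_l+\sum_{i<l,\ i\preceq j}\Z\,ue_i .
\end{equation}
So it suffices to find such a $v$ for each $l\prec j$, which we do by descending induction. Let $l'$ be the least index with $l<l'\preceq j$ and $u_{ll'}\neq0$. If $l'=j$, take $v=ue_j$. Otherwise the $l$th coordinate of the difference \eqref{diff} attached to $l'$ is congruent to $\pm u_{ll'}$ modulo $1$. It is therefore nonzero, and one of the two vectors in that difference will do.
\end{proof}

\begin{prop}\label{structure}
For small $r>0$, every lattice in $\cK_r^+\cup\cK_r^-$ equals $g\Z^d$ for some $r$-triangular $g$.
\end{prop}

\begin{proof}
By Lemma \ref{closure} it is enough to treat $\Lambda\in\cK_r^-$. The translates of a cube of side $1-r$ by the dual of $\Lambda$ are disjoint, and they leave uncovered a set of density at most $dr$. Taking Fourier coefficients and comparing with the unit cube, we get
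\begin{equation}\label{sinc}
\prod_{j=1}^d\Big|\frac{\sin\pi\xi_j}{\pi\xi_j}\Big|\le2dr\qquad\text{for all }\xi\in\Lambda\ssm\{0\}.
\end{equation}

Suppose the proposition is false. Take a sequence of lattices $\Lambda\in\cK_r^-$, with $r\to0$, along which the best possible constant tends to infinity; we pass to subsequences freely. By the theorems of Mahler and Haj\'os we may assume, after permuting coordinates, that $\Lambda=g\Z^d$ with $g=(\Id+H)u$. Here $u$ is fixed and as above, and $H\to0$. Put
\[
w_{ij}=\max_{l\preceq j}|H_{il}| .
\]
Then $g_{ij}=u_{ij}+O(w_{ij})$, and $w_{ij}\le w_{ij'}$ if $j\preceq j'$. Expand a cycle product of $g$ accordingly. Each nonzero term contains a factor $w$, because $u$ is triangular, and a run of factors $u$ can be absorbed into the preceding factor $w$. So we obtain a contradiction if all the products
\[
w_{j_1j_2}w_{j_2j_3}\cdots w_{j_kj_1}\qquad(k\ge1,\ j_1,\dots,j_k\text{ distinct})
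\]
are $O(r)$. We may assume that the ratio of each of these products to the largest one converges. Among the cycles for which the limit is positive choose a shortest one, $j_1,\dots,j_k$, and read its indices modulo $k$. For $b\ne a+1$ the arrow $j_a\to j_b$ closes up a shorter cycle, and therefore
\begin{equation}\label{chord}
w_{j_aj_b}=o(w_{j_aj_{a+1}})\qquad(b\ne a+1).
\end{equation}

Let $U$ be the set of $l$ with $l\preceq j_a$ for some $a$, and let $U_a$ consist of those $l$ for which $a$ is the only such index. Restrict row $j_{a-1}$ of $H$ to $U$ and divide it by $w_{j_{a-1}j_a}$. By \eqref{chord} we may assume that this converges to a nonzero linear form $\ell_a$ which involves only coordinates in $U_a$. In particular $U_a\neq\varnothing$, and hence $j_a\in U_a$.

By Lemma \ref{face} there are $v^{(a)}\in\mathcal F_{j_a}$ with $\ell_a(v^{(a)})\ne0$. Their sum agrees with $v^{(a)}$ on $U_a$. The set $U\ssm\bigcup_aU_a$ is closed downwards under $\preceq$. So by adding integer multiples of the $ue_l$ with $l$ in this set we can bring those coordinates into $(-1,1)$ without changing the others. The result is a fixed $v\in u\Z^d$, supported on $U$, with $v_{j_a}=1$ and $\ell_a(v)\ne0$ for all $a$, and with all other coordinates in $(-1,1)$. The vector $\xi=v+Hv\in\Lambda$ tends to $v$ and has $|\xi_{j_{a-1}}-1|\asymp w_{j_{a-1}j_a}$. Now \eqref{sinc} gives $\prod_aw_{j_{a-1}j_a}\ll r$, as required.
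\end{proof}

In the opposite direction we construct boxes inside $\cK_r^\pm$, using a pattern of signs like the one in \cite{KSY}. Fix $0<\beta\le1/(20d^2)$, and for a given pair $(t,r)$ put
\[
T=e^{\beta L}=\min\{1/r,t\}^\beta .
\]
A {\sl shape} is a family $b=(b_{ij})_{i>j}$ of powers of $2$ of one of two kinds.
\begin{itemize}
\item {\sl Ordinary}: $b_{ij}\in[1,T]$ if $j\le m<i$, and $b_{ij}\in[T,T^2]$ otherwise.
\item {\sl Flat} (only for $m=1$): $T\ge b_{21}\ge\dots\ge b_{d1}\ge1$, and $b_{ij}=1$ for $j\ge2$.
\end{itemize}
Put $\omega_{ii}=r$, and $\omega_{ij}=1/b_{ij}$, $\omega_{ji}=rb_{ij}$ for $i>j$. Fix a sign $\pm$ and a small $c>0$. Let $\Omega(r,b)$ be the set of $g\in\SL_d(\R)$ of the form \eqref{coord} with
\[
|X_{ii}|\le cr\quad(i\ge2),\qquad c<\mp\frac{X_{ij}}{\omega_{ij}}<2c,\quad c<\pm\frac{X_{ji}}{\omega_{ji}}<2c\quad(i>j).
\]
For a flat shape the last condition is replaced by $X_{ji}=0$ whenever $j\ge2$. The entry $X_{11}$ is determined by the others, and it is $O(cr)$.

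\begin{lem}\label{boxes}
If $c$ is small in terms of $d$, and $r$ is small in terms of $c$, then $\Omega(r,b)\Z^d\subset\cK_r^\pm$.
\end{lem}

\begin{proof}
Both kinds of shape satisfy $b_{il}\le b_{ij}b_{jl}$ for $i>j>l$, and $1\le b_{ij}\le r^{-1/10}$. It follows that $\omega_{ij}\omega_{jl}\le\omega_{il}$ for all $i,j,l$. Hence the $(i,j)$ entries of $g-\Id-X$ and of $g^{-1}-\Id+X$ are $O(c^2\omega_{ij})$, with constants independent of $c$. For the upper sign this gives $g=\Id+O(c)$ and
\[
g_{ii}\ge1-r/d,\qquad g_{ij}\le-d\sqrt r,\quad -r/d\le g_{ji}\le\sqrt r\quad(i>j).
\]
Let $\sigma\in\Z^d\ssm\{0\}$. If $\|\sigma\|\ge2$, then $\|g\sigma\|\ge1$. Otherwise we may assume that the first nonzero coordinate is $\sigma_j=1$. If $\sigma$ has no negative coordinate, then $(g\sigma)_j\ge1-r$. If $\sigma_i$ is the first negative coordinate, then $-(g\sigma)_i\ge1-r/d+d\sqrt r-(d-1)\sqrt r\ge1-r$.

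For the lower sign the displayed inequalities hold for $g^{-1}$. They then hold for $(g^{-1})^\top$ once the order of the coordinates is reversed.
\end{proof}

\section{Hausdorff content}\label{content}

\noindent Denote by $\delta_J$ the side of a cube $J$. Let $\cM(E)$ be the infimum of $\sum f(\delta_J)$ over covers of $E$ by half-open dyadic cubes. If $\sum_j\cM(E_j)<\infty$, then $\cH^f(\limsup E_j)=0$.

For $\va\in[1,\infty)^{mn}$ let $\Pi(\va)$ be the product of the coordinates, list these as $a_{(1)}\ge a_{(2)}\ge\dots$, and put
\[
\fm(\va)=f(a_{(N)}\rho)\prod_{l<N}\frac{a_{(l)}}{a_{(N)}} .
\]
This is a version of Falconer's singular value function.

\begin{lem}\label{box}
{\rm(i)} A box with sides $\asymp\rho a_l$ has content $\ll\fm(\va)$. The uniform measure of mass $\fm(\va)$ on it gives mass $\ll f(\delta_J)$ to every cube $J$.

{\rm(ii)} The ratio $\fm(\va)/\Pi(\va)$ is non-increasing in each coordinate, and so is at most $f(\rho)$.

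{\rm(iii)} If $A\ge1$ and $1+\log A\asymp L$, then $\sum\fm(\va)/\Pi(\va)\asymp\Phi$, where the coordinates of $\va$ run over the powers of $2$ in $[1,A]$.
\end{lem}

\begin{proof}
For (i), cover the box by cubes of side $\asymp a_{(N)}\rho$. The measure of a cube of side $\delta$ is $\ll\fm(\va)\prod_l\min\{1,\delta/(\rho a_l)\}$. By the choice of $N$, the ratio of this to $f(\delta)$ is largest at $\delta=a_{(N)}\rho$, where it equals $1$. Part (ii) follows from
\[
\fm(\va)/\Pi(\va)=f(a_{(N)}\rho)\,a_{(N)}^{-N}\prod_{l>N}a_{(l)}^{-1}.
\]
By this formula the sum in (iii) is $\asymp\sum_{1\le 2^j\le A}\big(1+\log(A/2^j)\big)^{N-1}f(2^j\rho)2^{-jN}$. Since $f(2^j\rho)2^{-jN}$ is non-increasing in $j$, this is $\asymp\Phi$.
\end{proof}

\begin{lem}\label{mono}
If $t\asymp t'$ and $r\ll r'$, then $S(t,r)\ll S(t',r')$. Also $f(\rho)\ll\Phi\le L^Nf(\rho)$ and $S(t,r)\gg r^\varkappa h(\rho)$. Finally,
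\begin{equation}\label{Slarge}
S(t,r)\asymp r^{\varkappa}L^{\lambda-mn}\rho^{-mn}\,\Phi\qquad\text{if }r\ge t^{-1/\max(m,n)} .
\end{equation}
\end{lem}

\begin{proof}
Only the first claim needs an argument. Multiplying $t$ or $r$ by a bounded factor changes $S$ by a bounded factor. So let $t'=t$ and $r'=yr$ with $y\ge1$; then $L'\le L\le L'+\log y$. This gives $\Theta_l\ll\Theta_l'$. If $N\ge2$, then $f(a\rho)\le y^{-1}f(a\rho')$, and so $\Phi\le y^{-1}(L/L')^N\Phi'\ll\Phi'$. If $N=1$, splitting the integral at $a=y$ gives $\Phi\le f(\rho')+\Phi'\ll\Phi'$.
\end{proof}

Let $\mu$ be the invariant probability measure on the space of lattices. We will use the following theorem of Kleinbock and Margulis.

\begin{thm}[{\cite[Theorem 2.3 and Proposition 3.5]{KM}}]\label{KM}
There are $C_0,\gamma_0>0$ such that for every Lipschitz function $\phi$ supported in a given compact set, every cube $J\subset[-1,2]^{mn}$, every lattice $\Lambda$ and every $t\ge1$,
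\[
\Big|\int_J\phi(g_tu_Y\Lambda)\,dY-|J|\int\phi\,d\mu\Big|\ll\big(\|\phi\|_\infty+\operatorname{Lip}\phi\big)(\sys\Lambda)^{-C_0}t^{-\gamma_0}.
\]
\end{thm}

\noindent In \cite{KM} the test function is smooth, the density is smooth and has small support, and the proof bounds the constant by Lipschitz and Sobolev norms. The form above follows by mollifying $\phi$ and $1_J$ and taking a partition of unity, at a scale equal to a small negative power of $t$.

For a subset $\Omega$ of a fixed compact part of $\SL_d(\R)$, let $\Omega^{\rm out}$ be its $r^2$-neighborhood, and let $\Omega^{\rm in}$ be the set of points whose $r^2$-neighborhood lies in $\Omega$. Theorem \ref{KM} provides $C_1=C_1(m,n)\ge d$ such that
\begin{equation}\label{equi}
|J|\mu(\Omega^{\rm in}\Z^d)-r^{2d^2}\le\big|\{Y\in J:g_tu_Y\Lambda\in\Omega\Z^d\}\big|\le|J|\mu(\Omega^{\rm out}\Z^d)+r^{2d^2}
\end{equation}
whenever $r$ is small, $t\ge r^{-C_1}$ and $\sys\Lambda\ge r^{2d}$. On the sets we meet, Haar measure is comparable to Lebesgue measure in the entries of $X$ other than $X_{11}$. Note also that $\varkappa+1<d^2$.

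\begin{prop}\label{cover}
Let $t$ be large and $r$ small, and put
\[
E(t,r)=\{Y\in[0,1]^{mn}:g_t\Lambda_Y\in\cK_r^+\cup\cK_r^-\}.
\]
\begin{itemize}
\item[(i)] If $t\ge r^{-C_1}$, then $\cM\big(E(t,r)\big)\ll rS(t,r)$.
\item[(ii)] If $m=1$, then $\cM\big(E(t,r)\big)\ll(r+t^{-1/n})S(t,r)$, and $E(t,r)$ is empty unless $\langle t^{1/n}\rangle\ll rt^{1/n}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Y\in E(t,r)$. By Proposition \ref{structure}, $g=g_tu_Y\gamma$ is $r$-triangular for some $\gamma\in\SL_d(\Z)$. In the coordinates \eqref{coord} we have $Y=Y_0+t^{-\chi}W$, where $Y_0$ is the point at which the upper right block of $u_{Y_0}\gamma$ vanishes. We call $Y_0$ the {\sl base point} of $\gamma$.

(i) By Lemma \ref{closure} there are powers of two $a_{ij}\in[1,1/r]$ with $|W_{ij}|\ll ra_{ij}$ and $|Z_{ji}|\ll1/a_{ij}$. So $Y$ lies in a box of content $\ll\fm(\va)$ centered at $Y_0$. Let $\Omega$ be the set of matrices \eqref{coord} with $\|W\|\le1$, $|Z_{ji}|\ll1/a_{ij}$, and $\diag(P,Q)$ $r$-triangular. Each pair of opposite off-diagonal entries of $P$ or $Q$ ranges over a region of area $\ll rL$, so
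\[
\mu(\Omega^{\rm out}\Z^d)\ll r^{d-1}(rL)^{\lambda-mn}/\Pi(\va).
\]
We have $g_tu_{Y'}\gamma\in\Omega$ on the cube $\|Y'-Y_0\|\le t^{-\chi}$, whose volume is $\asymp t^{-d}$. As $\Omega$ is bounded, these cubes have bounded overlap when $\gamma$ varies. By \eqref{equi}, the number of $\gamma$ occurring with a given $\va$ is thus $\ll t^dr^{d-1}(rL)^{\lambda-mn}/\Pi(\va)$. Now sum over $\va$ using Lemma \ref{box}(iii).

(ii) Put $k=t^{1/n}$ and $R=rk$. For $i\ge2$ we have $\gamma_{ij}=kg_{ij}$, and these $n$ rows of $\gamma$ determine $Y_0$ modulo $\Z^n$. The integers $\gamma_{ii}$, $i\ge2$, are $k+O(R)$, which proves the last claim. For $i>j\ge2$ the integers $\gamma_{ij},\gamma_{ji}$ are $O(k)$ and their product is $O(Rk)$, so this pair takes $\ll k+RkL$ values. Set
\begin{equation}\label{frakn}
\mathfrak n=(1+R)^n(k+RkL)^{n(n-1)/2},\qquad\text{so that}\quad \mathfrak nk^n\Phi=(r+1/k)S(t,r).
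\end{equation}

Suppose first that $R\ge1$. For $2\le j\le d$ choose a power of two $a_j\in[1,1/r]$ with $|g_{j1}|\ll1/a_j$ and $|X_{1j}|\ll ra_j$. Then $\gamma_{j1}$ takes $\ll k/a_j$ values. So each $\va$ requires $\ll\mathfrak nk^n/\Pi(\va)$ boxes, and Lemma \ref{box} finishes the proof.

Now let $R<1$. Every $j\ge2$ has $\pi_{j1}>0$. Indeed, the rows $j$ with $\pi_{j1}=0$ vanish outside the columns with the same indices. If there were $p\ge1$ such rows, a principal minor of size $\asymp k^p$ would divide $\det\gamma=1$. Since nonzero weights in the rows $i\geq2$ are at least $1/k$, we get $A_j:=1/\pi_{j1}\in[1,k^n]$. Moreover
\[
|X_{1j}|\ll\pi_{1j}\ll ra_j,\qquad\text{where } a_j:=\min\{A_j,1/r\}.
\]
Fix the $A_j$ up to a factor of $2$, and fix one of the $O(1)$ possible trees of optimal paths to the vertex $1$. We claim that there are again $\ll\mathfrak nk^n/\Pi(\va)$ choices for the last $n$ rows of $\gamma$.

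Let $j=j_0\to j_1\to\dots\to j_p\to1$ be the path from $j$ in the tree. Put $x_l=A_j/A_{j_l}$ and $y_l=\min\{x_l,1/R\}$. Then $y_0=1$, $x_{l-1}\le x_l\le kx_{l-1}$ and $A_j\le kx_p$. For $1\le l\le p$, optimality gives $|\gamma_{jj_l}|\ll k/x_l$, while the cycle $j\to\dots\to j_l\to j$ gives $|\gamma_{j_lj}|\ll\min\{k,Rx_l\}$. The number of values of this pair is therefore
\[
\ll(1+k/x_l)\big(1+\min\{k,Rx_l\}\big)\ll k\,y_{l-1}/y_l .
\]
To check the last step, note that if $x_l\le1/R$ the product is $\ll1+k/x_l\ll kx_{l-1}/x_l$. If $x_l>1/R$ it is $\ll\min\{k,Rx_l\}+Rk\ll\min\{k,Rkx_{l-1}\}$.

Also $|\gamma_{j1}|\ll k/A_j$. So $\gamma_{j1}$ and these $p$ pairs take
\[
\ll k^p(1+k/A_j)/y_p\ll k^p\cdot k/a_j
\]
values in all, because $y_p\ge\max\{1,a_j/k\}$. No pair is counted for two different $j$. Using the bound $k+RkL$ for the pairs not yet counted, we obtain the claim.

Finally, $a_j\ge A_j^{1/n}$ and $L\asymp\log k$. By Lemma \ref{box}(ii) and (iii), the sum of $\fm(\va)/\Pi(\va)$ over the dyadic sizes of the $A_j$ is $\ll\Phi$.
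\end{proof}

For the divergence case we use a criterion of He \cite{He}, which builds on Falconer's large intersection property \cite{Fa}; see also \cite{HS}. We include a short proof of the version we need.

\begin{lem}\label{transfer}
Let $G_1,G_2,\dots$ be open sets with $\cM(G_j\cap I)\gg|I|$ uniformly over all $j$ and all dyadic cubes $I\subset[0,1)^{mn}$. Then $G=\bigcap_jG_j$ satisfies $\cH^f(G\cap I)=\cH^f(I)$ for each such $I$.
\end{lem}

\begin{proof}
First we show that $\cM(G_j\cap\operatorname{int}I)\ge f(\delta_I)$. Take a cover by disjoint dyadic subcubes of $I$ with finite $f$-sum. Consider the dyadic cubes $J\subset\operatorname{int}I$ of side $\delta$ which lie in no member of the cover. Each $G_j\cap J$ is covered by smaller members inside $J$. By hypothesis, the total volume of these $J$ is bounded by a multiple of a tail of the $f$-sum, and so it tends to $0$ with $\delta$. Hence the cover has total volume $|I|$, and its $f$-sum is at least $h(\delta_I)|I|=f(\delta_I)$.

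Next suppose that $G\cap I$ has a dyadic cover with $f$-sum less than $f(\delta_I)$. Call a dyadic cube $J\subset I$ heavy if the members of the cover inside $J$ have $f$-sum at least $f(\delta_J)$. Call it light if it lies in no heavy cube. Then $I$ is light. If $J$ is light, its maximal heavy subcubes have $f$-sum less than $f(\delta_J)$, so they miss a point of $G_j\cap\operatorname{int}J$. A small dyadic cube containing that point is light and has closure in $G_j\cap\operatorname{int}J$. Iterating with $j=1,2,\dots$, we find a point of $G\cap I$ lying in arbitrarily small light cubes. This is absurd, because members of the cover are heavy.

Thus $\cM(G\cap I)\ge f(\delta_I)$ for all $I$. Summing over subcubes of side $\delta$ gives $\cH^f(G\cap I)\gg h(\delta)|I|$. If $h$ is unbounded we are done. Otherwise $\cH^f$ is a multiple of Lebesgue measure, and the density theorem applies.
\end{proof}

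To verify the hypothesis of this lemma it suffices to find a measure $\nu$ on $G_j\cap I$ with
\begin{equation}\label{frostman}
\nu(I)\gg|I|\qquad\text{and}\qquad\nu(J)\ll f(\delta_J)\ \text{ for all dyadic }J\subset I ,
\end{equation}
where the constants do not depend on $I$ or $j$.

\section{Cells}\label{cells}

\noindent Call a sequence of pairs $(t_i,r_i)$ {\sl separated} if $t_i\to\infty$, $r_i\to0$, and the intervals $(\log t_i-r_i,\log t_i+r_i)$ are disjoint. We always discard an initial segment of the sequence, as long as we please. A {\sl cell} of the pair $(t,r)$ is a nonempty set
\[
\Delta=\{Y:g_tu_Y\gamma\in\Omega(r,b)\},
\]
labelled by a shape $b$ and by $\gamma\in\SL_d(\Z)$. The coordinates $P,Q,Z$ are constant on $\Delta$. It is an open box with sides $c\rho a_{ij}$, where $a_{ij}=b_{m+j,i}\in[1,T]$, and it lies within $2c\rho T$ of the base point of $\gamma$.

Let $\nu_\Delta$ be the uniform measure on $\Delta$ of mass $\fm(\va)$. By Lemma \ref{box} this mass is at most $T^{mn}f(\rho)$, and the density is $\ll h(\rho)$. Let $\nu_i$ be the sum of the $\nu_\Delta$ over the cells of $(t_i,r_i)$. Let $E_i$ be the union of these cells, and put $G_j=\bigcup_{i\ge j}E_i$.

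After a visit to $\Omega(r,b)\Z^d$ a trajectory must move towards the cusp, and this keeps cells apart. A disjointness property of this kind was the key to \cite{SY}. The constant $c$ is now fixed, small enough for Lemma \ref{boxes} and for the following lemma.

\begin{lem}\label{sep}
Let $\Delta,\Delta'$ be different cells of pairs $(t,r)$, $(t',r')$ from a separated sequence, with $t\le t'$. Suppose both meet a cube of side $\delta\le ct^{-\chi}$. Then:
\begin{itemize}
\item[(i)] $t'>2t$;
\item[(ii)] if $\Delta\cap\Delta'\ne\varnothing$, then $\log(t'/t)\gg\log(1/r)$;
\item[(iii)] if $\delta\le ct'^{-\chi}$, then $t'^{-\chi}\le\rho/2$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof the implied constants do not depend on $c$. Put $\tau=t'/t$ and $x=\delta t^\chi+rT\le2c$. Take $Y'\in\Delta'$ in the cube, and let $g=g_tu_{Y'}\gamma$ and $g'=g_{t'}u_{Y'}\gamma'$. Both matrices are $\Id+O(c)$, and $g_\tau g\Z^d=g'\Z^d$. The first $m$ coordinates of $ge_d$ are $O(x)$, and $\|g_\tau ge_d\|\ge\sys(g'\Z^d)\ge1-O(c)$. Hence either $\tau^{1/m}x\gg1$ or $\tau=1+O(c)$.

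In the second case the integer matrix $\gamma^{-1}\gamma'=(g_\tau g)^{-1}g'$ is $\Id+O(c)$, so $\gamma=\gamma'$. Comparing the $(d,d)$ entries of $g_\tau g=g'$ gives $\log\tau\ll c(r+r')$. By separation the two pairs coincide. Since $P,Q,Z$ determine the shape, so do the two cells, contrary to assumption. Therefore
\begin{equation}\label{sepineq}
t'^{-\chi}\ll t^{-\chi}(\delta t^\chi+rT)^{d/n}.
\end{equation}
This gives (i), and with $\delta=0$ it gives (ii). In (iii), if $\delta t^\chi\ge rT$, then \eqref{sepineq} would give $\delta\le ct'^{-\chi}\ll c\delta$, which is false. So $t'^{-\chi}\ll t^{-\chi}(rT)^{d/n}$, and this is $o(\rho)$ because $(1-\beta)d/n>1$.
\end{proof}

Say that a cell is {\sl coarse} for a cube $J$ of side $\delta$ if it meets $J$ and $\delta\le ct^{-\chi}$. List the coarse cells as $\Delta_1,\dots,\Delta_p$ in order of increasing $t$. By (iii), for $l<p$ the value of $\rho$ attached to $\Delta_l$ is at least $2^{p-l}\delta$. Together with Lemma \ref{box}(i) this gives
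\begin{equation}\label{coarse}
\nu_{\Delta_p}(J)\ll f(\delta),\qquad\text{and $\nu_{\Delta_l}$ has density $\ll h(2^{p-l}\delta)$ for $l<p$.}
\end{equation}

We can now define the constant in Theorem \ref{main}. Put
\[
C_2=C_1+\frac2\chi,\qquad\eta_0=\frac1{2C_1},\qquad
\ve_0=\min\Big\{\frac1{4(1+\chi C_2)},\ \frac{\eta_0\varkappa}{\chi+\eta_0}\Big\}.
\]

\begin{prop}\label{dyn}
Let $s>mn-\ve_0$. Let $(t_i,r_i)$ be separated, with $t_i\ge r_i^{-C_1}$, and suppose that the numbers $w_i=r_iS(t_i,r_i)$ have infinite sum. Using ordinary shapes only, we have $\cM(G_j\cap I)\gg|I|$ for all $j$ and all dyadic $I\subset[0,1)^{mn}$.
\end{prop}

\begin{proof}
Here $N=mn$, $L=\log(1/r)$, and $h(x)\le(y/x)^{\ve_0}h(y)$ for $x\le y$. Put $v_i=r_i^{\varkappa+1}L_i^\lambda$. By \eqref{Slarge},
\begin{equation}\label{wv}
v_i\ll v_ih(t_i^{-\chi})\ll w_i\ll v_ih(\rho_i).
\end{equation}
Fix $I$ and $j$. All indices below are large in terms of them.

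\smallskip
{\sl One pair.} For $\Omega=\Omega(r,b)$ both measures $\mu(\cdot)$ in \eqref{equi} are $\asymp r^{\varkappa+1}$. So the cells of a given shape fill a proportion $\asymp r^{\varkappa+1}$ of $I$, and also of the concentric cube $2I$. Sum over shapes, using Lemma \ref{box}(iii) and \eqref{Slarge}. This gives
\begin{equation}\label{onepair}
\nu_i(I)\asymp w_i|I|,\qquad|E_i\cap2I|\ll v_i|I| .
\end{equation}

Let $\delta_i\le1$ be the least power of $2$ with $\delta_i\ge(t_ir_i^{C_1})^{-\chi}$, and put $t^*=\delta_i^{-1/\chi}$. For a dyadic cube $J=Y_J+\delta_i[0,1)^{mn}$ we have
\[
g_{t_i}\Lambda_{Y_J+\delta_iY}=g_{t_i/t^*}u_Y\,g_{t^*}\Lambda_{Y_J},\qquad t_i/t^*\ge r_i^{-C_1}.
\]
If $\sys(g_{t^*}\Lambda_{Y_J})\ge r_i^{2d}$, then \eqref{equi} gives $\nu_i(J)\ll w_i|J|$. On the remaining cubes $\sys(g_{t^*}\Lambda_Y)\ll r_i^{2d}$ throughout. Summing over the possible vectors $\vq$ shows that, for $\ve<1$,
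\[
|\{Y\in[0,1]^{mn}:\sys(g_{t^*}\Lambda_Y)<\ve\}|\ll\ve^d .
\]
So the remaining cubes have total volume $\ll r_i^{2d^2}$, and their $\nu_i$-mass is $o(w_i)$. Deleting them, we obtain a measure $\nu_i'$ with
\begin{equation}\label{nuprime}
\nu_i'(I)\gg w_i|I|,\qquad\nu_i'(J)\ll w_i|J|\quad\text{for dyadic $J\subset[0,1)^{mn}$ with }\delta_J\ge\delta_i .
\end{equation}

\smallskip
{\sl Choice of pairs.} Call $i,i'$ {\sl close} if $|\log(t_i/t_{i'})|\le C_2\max\{L_i,L_{i'}\}$. For a given $i$, consider the $i'$ which are close to $i$ and have $L_{i'}>2d^2L_i$. They satisfy $h(\rho_{i'})\le r_{i'}^{-1/4}h(t_i^{-\chi})$. By separation, $\ll l2^l$ of them have $r_{i'}\asymp2^{-l}$. By \eqref{wv}, and since $\varkappa\geq1$, the sum of their weights $w_{i'}$ is
\[
\ll h(t_i^{-\chi})\sum_{2^{-l}\ll r_i^{2d^2}}l^{\lambda+1}2^{-l(\varkappa-1/4)}\ll h(t_i^{-\chi})\,r_i^{d^2}=o(w_i).
\]
Take a finite set of indices of total weight at least $2$, and delete every $i'$ related in this way to some $i$ of the set. At least half of the weight survives, and any two close survivors have $L_i\asymp L_{i'}$. From the survivors choose a minimal set $\cI$ with $\Sigma:=\sum_{\cI}w_i\ge c_1$, where $c_1$ is a small constant. By \eqref{wv}, and since $v_i\to0$, we have $\sum_{\cI}v_i\ll c_1$.

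Suppose that $i,i'\in\cI$ are not close and that $t_i<t_{i'}$. Then $\delta_{i'}\le\rho_i$ by the choice of $C_2$. The cells of $i$ have sides $\gg\rho_i$, so \eqref{onepair} and \eqref{nuprime} give $\nu'_{i'}(E_i\cap I)\ll w_{i'}v_i|I|$. Remove all such sets $E_i$ from $\nu'_{i'}$, and call the result $\nu''_{i'}$. If $c_1$ is small, then still $\nu_{i'}''(I)\gg w_{i'}|I|$.

Each point now lies in the remaining part of only $O(1)$ cells. Indeed, the indices of those cells are pairwise close, so they have comparable $L$, and their values of $\log t$ lie in an interval of length $O(L)$. By Lemma \ref{sep}(ii) these values are $\gg L$ apart.

\smallskip
{\sl The measure.} Let $\nu$ be the restriction of $\Sigma^{-1}\sum_{\cI}\nu_i''$ to $I$. Then $\nu(I)\gg|I|$. Let $J\subset I$ be dyadic of side $\delta$. The indices with $\delta_i\le\delta$ contribute $\ll|J|\ll f(\delta)$ to $\nu(J)$, by \eqref{nuprime}. The coarse cells contribute $\ll f(\delta)+h(\delta)|J|\ll f(\delta)$, by \eqref{coarse} and the bounded overlap.

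The remaining indices have $ct_i^{-\chi}<\delta<\delta_i$. Group them by the dyadic ranges of $r_i$ and $t_i$. There are $O(l)$ groups with $r\asymp2^{-l}$. By Lemma \ref{sep}(i), $J$ meets $\ll(\delta t^\chi)^{mn}$ cells of one group. So the group contributes
\[
\ll(\delta t^\chi)^{mn}T^{mn}f(\rho)=(rT)^{mn}\frac{h(\rho)}{h(\delta)}f(\delta)\ll r^{1/2}f(\delta),
\]
where we used $\rho\le\delta\ll\rho r^{-1-\chi C_1}$. The sum over the groups is $\ll f(\delta)$. This proves \eqref{frostman}.
\end{proof}

\section{Linear forms}\label{forms}

\noindent In this section $m=1$, and $r$ may be far too small for Theorem \ref{KM} to be of use. As before we write $k=t^{1/n}$ and $R=rk$, so that $t^\chi=k^{n+1}$. We use ordinary shapes when $RL\ge1$ and flat shapes when $RL<1$.

Call a positive integer $l$ {\sl good} if $\varphi(l)\ge l/4$. We have $l/\varphi(l)=\sum1/\varphi(e)$, summed over the squarefree divisors $e$ of $l$, and $\sum_{e\text{ squarefree}}1/(e\varphi(e))<2$. Averaging $l/\varphi(l)$, we see that for large $k$
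\begin{equation}\label{half}
\text{at least half the integers in any subinterval of $[1,3k]$ of length $\ge\log^2k$ are good.}
\end{equation}
The next lemma is a simple case of Ekedahl's sieve \cite{Ek}, adapted to thin boxes.

\begin{lem}\label{sieve}
Fix $\ve>0$ and let $k$ be large. Let $\Gamma\subset\Z^d$ be a primitive subgroup of rank at most $d-2$, with a basis of vectors of norm $O(k)$. Let $v\in\Z^d\cap[-2k,2k]^d$ be random, with $v_i$ equal to a fixed good integer $l$, and with the other coordinates independent and uniform in intervals of length at least $k^\ve$. Then with probability $\gg1$ the image of $v$ in $\Z^d/\Gamma$ is primitive.
\end{lem}

\begin{proof}
Let $\omega$ be the exterior product of the basis of $\Gamma$. Call a prime $p$ bad if it divides $\omega\wedge v$, that is, if $v\in\Gamma$ modulo $p$. We must avoid all bad primes. Within the hyperplane $v_i=l$ over $\mathbb F_p$, this condition defines the empty set or an affine subspace. The codimension is at least $2$ if $p\nmid l$, and at least $1$ if $p\mid l$.

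By the Chinese Remainder Theorem, no $p\le\frac\ve{10}\log k$ is bad with probability at least $(1+o(1))\varphi(l)/(\zeta(2)l)\ge1/8$. Primes between $\frac\ve{10}\log k$ and $k^\ve$ are bad with total probability $\ll\sum p^{-2}+\sum_{p\mid l}p^{-1}$. This is $o(1)$, because $l$ has $o(\log k)$ prime factors.

For $p>k^\ve$, choose $j\ne i$ with $\omega\wedge e_j\ne0$. Only $O(1)$ such primes divide $\omega\wedge e_j$, and each is bad with probability $\ll k^{-\ve}$. The event $\omega\wedge e_j\wedge v=0$ also has probability $\ll k^{-\ve}$, since no proper linear subspace contains the hyperplane $v_i=l$. Outside this event, every bad $p>k^\ve$ is one of the $O(1)$ large prime divisors of $\omega\wedge e_j\wedge v$. These do not depend on $v_j$. Each of them which does not divide $\omega\wedge e_j$ is bad for at most one residue class of $v_j$.
\end{proof}

Fix $\eta_1>0$. We consider pairs $(t,r)$ with $t$ large such that
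\begin{equation}\label{hyp}
r\le t^{-\eta_1},\qquad\text{and $\gg1+R$ of the integers $l$ with $|l-k|\le cR$ are good.}
\end{equation}
Then $L\asymp\log t$, and $t^{\beta\eta_1}\le T\le t^\beta$ (we may assume $\eta_1\le1$).

For a cell of such a pair, the last $n$ rows of $\gamma$ form the matrix $(z,B)$, where $B=kQ$ and $z=BZ$. Put $q=\det B\asymp k^n$. The base point $Y_0$ is a row vector, and it satisfies
\begin{equation}\label{param}
Y_0B\in\Z^n,\qquad Y_0z\equiv1/q\pmod1 .
\end{equation}
Conversely, let $B,z$ be integral, with $Q=B/k$ and $Z=B^{-1}z$ obeying the conditions which define $\Omega(r,b)$. Then each solution $Y_0$ of \eqref{param} comes from exactly one cell.

Call $B$ {\sl cyclic} if the group $\Z^n/B\Z^n$ is cyclic. The points $Y_0$ with $Y_0B\in\Z^n$, taken modulo $\Z^n$, are the characters of this group. So \eqref{param} has no solution unless $B$ is cyclic. If $B$ is cyclic, the solutions $(Y_0,z)$ modulo $\Z^n\times B\Z^n$ are the $\varphi(q)$ pairs $(jY_*,j^{-1}z_*)$, where $j\in(\Z/q\Z)^\times$ and $(Y_*,z_*)$ is any one solution.

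\begin{lem}\label{count}
Assume \eqref{hyp}, and let $J$ be a cube with $k^{-1/(10n)}\le\delta_J\le1$.
\begin{itemize}
\item[(i)] For a given shape and a given cyclic $B$ compatible with it, the number of cells inside $J$ and the number of cells meeting $J$ are both $\asymp\varphi(q)|J|/\Pi(\va)$.
\item[(ii)] The cells of $(t,r)$ give $J$ total mass $\asymp(r+1/k)S(t,r)|J|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Consider the $\varphi(q)$ points $(Y_0,Z)$ in $(\R/\Z)^{2n}$. Their Weyl sum at a frequency $(\xi,\xi')\ne0$ is the Kloosterman sum modulo $q$ with parameters $\alpha=qY_*\xi$ and $\alpha'=q\xi'B^{-1}z_*$. By Weil's bound \cite[Corollary 11.12]{IK} it is $\ll q^{1/2+\ve}\gcd(\alpha,\alpha',q)^{1/2}$ for any $\ve>0$.

Now $q/\gcd(\alpha,q)$ is the order of $\xi$ modulo $B\Z^n$. If $\xi\neq0$ this is $\gg k/\|\xi\|$, because $B/k=\Id+O(c)$. The same holds for $\alpha'$ and $\xi'$, with $B$ transposed. So the Weyl sum is $\ll q^{1+\ve}\big(\|(\xi,\xi')\|/k\big)^{1/2}$. The Erd\H os--Tur\'an--Koksma inequality, with frequencies up to $k^{1/3}$, shows that the discrepancy of our points is $\ll k^{-1/4}$. The boxes which concern us have volume $\asymp|J|/\Pi(\va)\ge k^{-1/5}$, and cells are much smaller than $J$. This proves (i).

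(ii) In view of (i), Lemma \ref{box}(iii) and \eqref{frakn}, we must show that $\sum\varphi(q)\asymp\mathfrak nk^n$, where the sum is over the cyclic $B$ compatible with some shape. (The ordering of $\va$ in flat shapes costs at most a factor $n!$.)

Let $RL\ge1$. The off-diagonal entries of $B$ range over intervals of lengths $ck/b_{ij}\ge ck/T^2$ and $cRb_{ij}\ge cT/L$. These exceed a fixed power of $k$. So there are $\asymp\mathfrak n$ matrices $B$ in all, which gives the upper bound. By \eqref{hyp} a positive proportion of them have good diagonal entries. Let $z$ range over $[1,k]^n$, and apply Lemma \ref{sieve} to the rows of $(z,B)$ in turn. We find $\gg\mathfrak nk^n$ pairs $(z,B)$ whose maximal minors are coprime, that is, for which $z$ generates $\Z^n/B\Z^n$. Each $B$ has $\ll\varphi(q)$ such $z$, and has none unless it is cyclic. This gives the lower bound.

Let $RL<1$. Then $B$ is lower triangular, and all its diagonal entries equal the same good integer $l$. There are $\asymp k^{n(n-1)/2}\asymp\mathfrak n$ such matrices, and $\varphi(q)\ge q/4$. For a positive proportion of them all the entries $B_{i+1,i}$ are coprime to $l$. Such a $B$ has rank $n-1$ modulo each prime dividing $q=l^n$, so it is cyclic.
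\end{proof}

\begin{prop}\label{arith}
Let $m=1$ and $s<n$. Let $(t_i,r_i)$ be a separated sequence satisfying \eqref{hyp}. Suppose that for each $K$ the $r_i$ with $K\le k_i<2K$ lie in $O(\log K)$ dyadic ranges, and that the numbers $w_i=(r_i+1/k_i)S(t_i,r_i)$ have infinite sum. If $\beta$ is small in terms of $n,s,\eta_1$, then $\cM(G_j\cap I)\gg|I|$ for all $j$ and all dyadic $I\subset[0,1)^n$.
\end{prop}

\begin{proof}
Choose a finite set $\cI$ of indices, all large in terms of $I$ and $j$, with $\Sigma:=\sum_\cI w_i\ge1$. Divide it into classes according to the dyadic ranges of $k_i$ and $r_i$. Consider a class $\cC$ with $k_i\in[K,2K)$. On it the quantities $t,r,R,T,\rho$ are constant up to bounded factors. By separation, the last column of $B$ determines the pair to which a cell belongs.

Put $H=(1+R)T^2\ll K$. Let $\Xi_n$ be the set of last columns of the matrices $B$ occurring in $\cC$. For $l<n$ let
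\[
\Xi_l=\{\xi\in\Z^n:\ |\xi_i|\ll H\text{ for }i\le l,\quad|\xi_i|\ll K\text{ for }i>l\}.
\]
Choose the constants so that $\Xi_l$ contains the difference of the $l$th columns of any two such matrices with the same last column. Put $M_l=K\,\#\Xi_l$, so that $K\le M_l\ll K^{n+1}$. Since $\#\Xi_n\ll H^n\#\cC$, we have $\prod_lM_l\ll(KH)^{n(n+1)/2}\#\cC$. Comparing with \eqref{frakn} and using $\Phi\gg f(\rho)$, we get
\begin{equation}\label{total}
f(\rho)\prod_lM_l\ll T^{n(n+1)}\,\Sigma .
\end{equation}

Call a cell of $\cC$ {\sl typical} if its base point satisfies
\[
\#\{\xi\in\Xi_l:\langle Y_0\xi\rangle\le C_3K\delta\}\le T^{n+1}(1+M_l\delta)
\]
for all $l$ and all dyadic $\delta\in[K^{-n-2},1]$; here $C_3$ is a large constant. We show that most cells are typical.

Fix a cyclic $B$, and let $Y_0$ run over its $\varphi(q)$ values. If $\xi$ has order $e$ modulo $B\Z^n$, then $Y_0\xi$ is uniformly distributed over the reduced fractions with denominator $e$. So if $e>1$, the probability that $\langle Y_0\xi\rangle\le x$ is $\ll xe/\varphi(e)\ll x\log K$. Only $O(1)$ elements of $\Xi_l$ have $e=1$. By Markov's inequality, the number of $Y_0$ violating the condition is $\ll\varphi(q)T^{-n-1}\log^2K$. This is $o\big(\varphi(q)|I|/\Pi(\va)\big)$.

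Let $\nu$ be the restriction to $I$ of $\Sigma^{-1}\sum\nu_\Delta$, summed over the typical cells of all classes. By the last estimate and Lemma \ref{count}, $\nu(I)\gg|I|$. Let $J\subset I$ be dyadic of side $\delta$. The pairs with $\delta\ge k^{-1/(10n)}$ contribute $\ll|J|\ll f(\delta)$ to $\nu(J)$, by Lemma \ref{count}(ii). The coarse cells contribute $\ll f(\delta)$ by \eqref{coarse}, since $h(2^l\delta)\le2^{-l(n-s)/2}h(\delta)$.

It remains to treat the classes with
\begin{equation}\label{range}
K^{-n-1}\ll\delta\le K^{-1/(10n)} .
\end{equation}
Suppose that $J$ meets a typical cell of such a class, with base point $Y_0$. Any other cell of the class which meets $J$ has base point $Y_0'=Y_0+O(\delta)$. So each column $\xi$ of its matrix $B'$ has $\langle Y_0\xi\rangle\ll K\delta$. The cell is determined by $B'$ and the integer vector $Y_0'B'$, and for a given $B'$ this vector takes $\ll(1+K\delta)^n$ values.

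If $\delta\le1/K$, we use typicality to count first the last column of $B'$ and then the others. If $\delta>1/K$, we simply bound the number of $B'$ by $\prod_l\#\Xi_l$. In both cases $J$ meets $\ll T^{n(n+1)}\prod_l\max\{1,M_l\delta\}$ cells of the class. Hence the class contributes $\ll T^{n(n+2)}\Psi(\delta)f(\delta)$ to $\nu(J)$, where
\[
\Psi(\delta)=\frac{f(\rho)}{\Sigma\,f(\delta)}\prod_l\max\{1,M_l\delta\}.
\]

The product is piecewise a multiple of a power of $\delta$, with an integer exponent which increases with $\delta$. So $\Psi$ is non-increasing while that exponent is less than $N$, and non-decreasing afterwards. It is therefore largest at an endpoint of \eqref{range}.

At the upper endpoint, \eqref{total} gives $\Psi\ll T^{n(n+1)}\delta^n/f(\delta)\ll T^{n(n+1)}\delta^{(n-s)/2}$. At the lower endpoint, $\Psi\ll f(\rho)/\big(\Sigma f(t^{-\chi})\big)$. If $s>0$, this is at most $r^{s/2}\le t^{-\eta_1s/2}$. If $s=0$, then $f(t^{-\chi})\gg K^{-1/2}$, and \eqref{total} gives $\Psi\ll T^{n(n+1)}K^{-1/2}$.

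Since $T\le t^\beta$, for small $\beta$ the class contributes $\ll K^{-\ve}f(\delta)$ with a fixed $\ve>0$. There are $O(\log K)$ classes for each dyadic $K$, so these contributions add up to $O(f(\delta))$. This proves \eqref{frostman}.
\end{proof}

\section{The integral test}\label{proof}

\noindent What is left is to pass from $\psi$ to a suitable sequence of pairs.

\begin{proof}[Proof of Theorem \ref{main}]
By periodicity we may work in $[0,1)^{mn}$. In cases (a) and (b) we may assume that $s<mn$, since otherwise (c) applies. We may also assume there that $m=1$, at the price of replacing $\cK^+_r$ by $\cK_r^-$ in Lemma \ref{dani}. In these two cases fix a small $\eta_1>0$ with
\begin{equation}\label{eta1}
t^{-\eta_1}S(t,t^{-\eta_1})\to\infty .
\end{equation}
This is possible because $S(t,r)\gg r^\varkappa h(\rho)$ and $s<mn$.

Call a pair $(t,r)$ {\sl admissible} if $dr\le F\big(t(1-r)^n\big)$, or if it is obtained from such a pair by decreasing $r$. For a separated sequence of admissible pairs, Lemmas \ref{dani}(i) and \ref{boxes} show that $\bigcap_jG_j$ misses $D(\psi)$. So by Lemma \ref{transfer}, in the divergence case it is enough to find an admissible sequence to which Proposition \ref{dyn} or Proposition \ref{arith} applies.

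\smallskip
{\sl Case} (a). Here $F$ is non-increasing. By Lemma \ref{mono} the integral converges together with $\sum_KS\big(K^n,F(K^n)\big)$, where $K$ runs over the powers of $2$.

Suppose this sum is finite. Then $F(t)\to0$. Let $r=F(K^n)>0$, and consider the $Y$ which satisfy the conclusion of Lemma \ref{dani}(ii) for some $t\in[K^n,(2K)^n]$. They lie in $\ll\min\{1/r,K\}$ sets $E(t',O(r))$ with $t'\asymp K^n$. Indeed, we may take the $\log t'$ from a grid of mesh $r$, or, by the last claim of Proposition \ref{cover}, take the $t'$ to be $n$th powers of integers. So these $Y$ form a set of content $\ll S(K^n,r)$. Summing over $K$ gives $\cH^f\big(D(\psi)^c\big)=0$.

Suppose the sum is infinite. Put $r_K=\min\{F((2K)^n)/d,\,(2K)^{-n\eta_1}\}$. By Lemma \ref{mono} and \eqref{eta1}, $\sum_KS(K^n,r_K)=\infty$. For each integer $j$ with $|j|\le cr_KK$, \eqref{half} says that $k+j$ is good for at least half of the integers $k\in[K,3K/2]$. Hence for at least a third of these $k$, at least a quarter of the numbers $k+j$ are good. From those $k$ select $\gg K/(1+r_KK)$ which are at mutual distances at least $8r_KK$. The resulting pairs $(k^n,r_K)$ are admissible and separated, and they satisfy \eqref{hyp}. For each $K$ their weights add up to $\gg S(K^n,r_K)$. Thus Proposition \ref{arith} applies.

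\smallskip
{\sl Cases} (b) {\sl and} (c). For $0<\eta\le1/\max(m,n)$, \eqref{Slarge} gives
\[
S(t,t^{-\eta})=t^{-\eta\varkappa+(\chi+\eta)(mn-s)+o(1)} .
\]
In case (c) the exponent is negative for $\eta=\eta_0$, and we use this $\eta$. In case (b) the condition $s>s_*$ says exactly that the exponent is negative for $\eta=1/n$, and we fix $\eta<1/n$ for which it is still negative.

The $t$ with $F(t)\le t^{-\eta}$ thus contribute a finite amount to \eqref{test}. The $Y$ which satisfy the conclusion of Lemma \ref{dani}(ii) at such a $t\in[U,2U]$ lie in $O(U^\eta)$ sets $E(t',O(U^{-\eta}))$. By Proposition \ref{cover} they have content $\ll S(U,U^{-\eta})$, which is summable over dyadic $U$. So only the set $\mathcal T$ of large $t$ with $F(t)>t^{-\eta}$ matters.

Attach to each $t\in\mathcal T$ the interval of radius $2F(t)$ centered at $\log t$. By Vitali's lemma there are $\tau_1<\tau_2<\cdots$ in $\mathcal T$ with disjoint intervals, such that the interval of any $t\in\mathcal T$ meets that of some $\tau_i$ with $F(t)\le2F(\tau_i)$. The $\tau_i$ have no finite limit point. Put
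\[
r_i=F(\tau_i)/d,\qquad t_i=\tau_i(1-r_i)^{-n}.
\]
These pairs are admissible, and the intervals $(\log t_i-r_i,\log t_i+r_i)$ are disjoint. Because $\psi$ is non-increasing, $F\ge r_i/2$ on $[\tau_i,\tau_ie^{r_i}]$. Together with the covering property and Lemma \ref{mono}, this shows that \eqref{test} converges if and only if $\sum_ir_iS(t_i,r_i)$ does.

Suppose this series converges. If it has infinitely many terms, then $r_i\to0$, since $rS(t,r)\gg r^{\varkappa+1}$. Outside an $\cH^f$-null set, every $Y\notin D(\psi)$ lies in infinitely many sets $E(t_i,O(r_i))$. By Proposition \ref{cover} their contents have a finite sum, and so $\cH^f\big(D(\psi)^c\big)=0$.

Suppose the series diverges. In case (c) we have $t_i\ge r_i^{-C_1}$ for large $i$, so Proposition \ref{dyn} applies if $r_i\to0$. Otherwise pass to a very sparse subsequence on which $r_i$ is bounded below, renumber it, and for large $i$ decrease $r_i$ to $i^{-1/(\varkappa+1)}$. The series still diverges, and Proposition \ref{dyn} applies.

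In case (b) take $\eta_1<\eta$, and replace $r_i$ by $\min\{r_i,t_i^{-\eta_1}\}$. By \eqref{eta1} the series still diverges. Since $r_i\gg t_i^{-\eta}$ and $\eta<1/n$, the number $R_i$ exceeds a fixed power of $k_i$. So \eqref{hyp} follows from \eqref{half}, and the condition on dyadic ranges also holds. Thus Proposition \ref{arith} applies.
\end{proof}

\section{Beyond the range of the integral test}\label{concl}

\noindent We first show that the restrictions in Theorem \ref{main} cannot simply be omitted.

\begin{remark}\label{sharp1}\rm
The threshold $s_*$ in (b) is optimal. Let $m=1$ and $\psi(t)=(1-F(t))/t$, where
\[
F(t)=\ve t^{-1/n}\sin^2(\pi t^{1/n}).
\]
For small $\ve$ the function $\psi$ is decreasing. If $Y\notin D(\psi)$, then Lemma \ref{dani} and Proposition \ref{cover} give arbitrarily large $t$ with $0<\langle t^{1/n}\rangle\ll\ve\langle t^{1/n}\rangle^2$. This is impossible, so every $Y$ is $\psi$-Dirichlet. On the other hand, $F(t)\asymp t^{-1/n}$ on a positive proportion of each dyadic interval. Hence \eqref{test} diverges for $f(x)=x^s$ whenever $0<s\le s_*$.
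\end{remark}

\begin{remark}\label{sharp2}\rm
Case (a) does not extend to square matrices. Let $m=n\ge2$ and $\psi(t)=(1-t^{-\tau})/t$ for large $t$. By \cite[Theorem 1.7]{KW}, if a non-increasing function is eventually less than $1/t$, then some real number is not Dirichlet with respect to it. Choose such an $x$ for the function $t\mapsto\psi(t^n)^{1/n}$. No upper triangular $Y$ with all diagonal entries equal to $x$ is $\psi$-Dirichlet, as one sees by looking at the last nonzero coordinate of $\vq$. So $\cH^s\big(D(\psi)^c\big)>0$ for $0<s\le n(n-1)/2$ and every $\tau>0$, whereas \eqref{test} converges once $\tau$ is large.
\end{remark}

In Remark \ref{sharp1} the integral misses the position of $t$ relative to the $n$th powers. For $n=1$ this is repaired by the Duffin--Schaeffer theorem of Koukoulopoulos and Maynard \cite{KoM}. Combined with the Mass Transference Principle \cite{BV}, it gives the following. If $f(x)/x$ is monotone, $0\le\rho_q\to0$ and $\sum_q\varphi(q)f(\rho_q)=\infty$, then the set of $x$ with $|x-p/q|<\rho_q$ for infinitely many reduced fractions $p/q$ has full $\cH^f$-measure in every interval. Here $f(0)=0$.

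\begin{proof}[Proof of Theorem \ref{line}]
Rational numbers are $\psi$-Dirichlet. Let $x$ be irrational, with convergents $p_j/q_j$. By \cite[Lemma 2.1]{KW}, $x\notin D(\psi)$ if and only if $\langle q_{j-1}x\rangle\ge\psi(q_j)$ for infinitely many $j$. Since $q_j\langle q_{j-1}x\rangle+q_{j-1}\langle q_jx\rangle=1$ for $j\geq2$, this inequality is equivalent to
\begin{equation}\label{cf}
q_{j-1}|q_jx-p_j|\le1-q_j\psi(q_j).
\end{equation}
A reduced fraction with $|x-p/q|<F(q)/q^2$ is a convergent by Legendre's theorem, and it satisfies \eqref{cf}. This settles the divergence case.

For convergence we use the cover from \cite{HKWW}, keeping track of coprimality. If \eqref{cf} holds, then $|x-p_j/q_j|\le3F(q_j)/(q_jq_{j-1})$. The coprime pair $(q,q')=(q_j,q_{j-1})$ leaves at most two choices for $p_j$ modulo $q$. Fix $\sigma\in(s,1)$. The cost of the intervals in $[0,1]$ belonging to a given $q$ is
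\[
\ll f\big(F(q)/q^2\big)\sum_{q'\le q,\ \gcd(q',q)=1}(q/q')^\sigma .
\]
By M\"obius inversion the last sum is $\varphi(q)/(1-\sigma)+O(q^{\sigma+o(1)})\ll\varphi(q)$.
\end{proof}

Theorems \ref{main} and \ref{line} together decide $\cH^f\big(D(\psi)^c\big)$ on the line for every non-increasing $\psi$ and every regular $f$. In higher dimensions two problems are left.

\begin{que}
Let $\min(m,n)=1$, $d\ge3$ and $s\le s_*$. Is there an arithmetic series which replaces \eqref{test} when $t\psi(t)$ is not monotone?
\end{que}

\begin{que}
Let $\min(m,n)\ge2$. For exactly which $s$ is the test \eqref{test} valid, and what takes its place when rational subspaces such as the one in Remark \ref{sharp2} dominate?
\end{que}

\end{document}
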